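\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\past}{\mathsf{past}}
\newcommand{\Fa}{$(\mathrm{F}_\alpha)$}

\title{Degree exponents for randomly grown physical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
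In the network-of-networks model of a physical network, each node is a random subset of $\Z^d$. It grows from a uniform vacant site until it meets an older node, and is then linked to that node. Pete, Tim\'ar, Stef\'ansson, Bonamassa and P\'osfai predicted that nodes of fractal dimension $\alpha<d$ form a scale-free tree with degree exponent $1+\min\{d/\alpha,2\}$. We prove this for networks with a positive density of nodes, assuming that a freely growing node has mass, covering and pair correlation bounds of dimension $\alpha$. The result covers random walk traces, straight rays and fractional Brownian traces.

For nodes that are loop-erased random walks, we find the tail of the degree distribution up to constants in every dimension $d\ge2$, with a logarithmic correction when $d=4$.
\end{abstract}

\maketitle

\section{Introduction}

The nodes of a physical network are objects that take up space and cannot overlap, such as neurons or blood vessels \cite{DMB,Pos}. We study a random tree that arises when such objects are grown one after another. It can be viewed as a growing random graph, for which the first question is the degree distribution. It can also be viewed as a random sequential packing, for which the first question is how much room the old objects leave for the new ones. We answer the first question by way of the second.

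Power-law degrees are usually obtained by writing a preference for large degrees into the model, as Barab\'asi and Albert did \cite{BA}. Here a new node knows nothing about degrees. Pete, Tim\'ar, Stef\'ansson, Bonamassa and P\'osfai \cite{PTSBP} argued that volume exclusion alone produces a power law, whose exponent depends only on the dimensions of the space and of the nodes. Our aim is to prove their formula.

Subsection~\ref{ss:model} defines the model, and Subsection~\ref{ss:pred} recalls the prediction and what was known about it. The results and some open problems are in Subsection~\ref{ss:res}, and Subsection~\ref{ss:ideas} outlines the argument.

\subsection{The network-of-networks model}\label{ss:model}

Let $d\ge2$, $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$. At time $0$ the sites of $\Lambda$ are vacant and all other sites of $\Z^d$ are occupied. The latter form the \emph{wall}. The wall serves as the initial node, but we leave it out of all counts of nodes.

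A \emph{growth rule} is the law of an infinite sequence $z=(z_1,z_2,\dots)$ of distinct sites of $\Z^d$, in which $z_1=0$ and each later site is adjacent to an earlier one. Put $S_k=\{z_1,\dots,z_k\}$. Every site of $\Lambda$ carries an independent Poisson clock of rate $1$. When the clock of a vacant site $x$ rings, we take an independent copy of $z$, and a new node occupies $x+z_1,x+z_2,\dots$ until it meets an older node. On a lattice, ``meets'' has two natural meanings, and we allow both.
\begin{itemize}
\item[(a)] \emph{Touching.} The node stops once it has occupied a site with a neighbor in an older node. It is linked to the owner of a uniformly chosen such neighbor.
\item[(b)] \emph{Hitting.} The node stops when the next site of its sequence belongs to an older node. It is linked to that node.
\end{itemize}
A rule is \emph{elliptic} if there is $\kappa>0$ such that, given $z_1,\dots,z_i$, each neighbor of $z_i$ outside $S_i$ equals $z_{i+1}$ with probability at least $\kappa$.

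The nodes and links present at time $s\in(0,\infty]$ form a tree, and $s=\infty$ gives the saturated network. The \emph{volume} $|V|$ of a node $V$ is its number of sites. We write $\Vol_s(k)$ and $\Deg_s(k)$ for the numbers of nodes at time $s$ with volume at least $k$ and with degree at least $k$, respectively.

We also consider the \emph{loop-erased model} of \cite{PTSBP}. There, a simple random walk runs from $x$ until it hits an occupied site. The new node is the loop-erasure of the walk without its endpoint, and it is linked to the owner of that endpoint. This is not a growth rule in the above sense, because sites can be erased. It is Wilson's algorithm \cite{W96} for the uniform spanning tree, run in a random order.

\subsection{The predicted exponent}\label{ss:pred}

Suppose that the nodes have fractal dimension $\alpha$, and set
\[
D:=\min\{d/\alpha,\,2\}.
\]
Two independent sets of volume $k$ should intersect for about $k^D$ relative positions. A node born at a small time $u$ should therefore reach volume $u^{-1/D}$, and then collect links in proportion to its volume. Scaling arguments of this kind, supported by simulations, led in \cite{PTSBP} to the prediction that the fraction of nodes of degree at least $k$ decays like $k^{-D}$. In the usual terminology, the degree exponent is $1+D$. For $d\ge2\alpha$ this is the Barab\'asi--Albert exponent $3$.

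The only rigorous work on the prediction that we know of concerns the loop-erased model. In the talk \cite{Ptalk}, on joint work with the authors of \cite{PTSBP}, Pete announced an analysis of that model for $d=2$ and $d\ge5$ through the uniform spanning tree. We have not seen a written proof. We claim no priority for the exponent in those cases, or for the use of spanning trees. For general growth rules there is no such representation, and we know of no earlier rigorous bound on the exponent.

\subsection{Main results}\label{ss:res}

We first say what it means for a rule to have dimension $\alpha$. A \emph{cube of side $r$} is a translate of $\{1,\dots,r\}^d$. Let $\cov_r(S)$ be the least number of such cubes that cover $S$, and let $|y|$ be the supremum norm of $y$.

\begin{definition}[Condition \Fa]\label{def:F}
Let $1\le\alpha<d$. A growth rule satisfies \Fa{} if there is a nondecreasing function $w\ge1$ with $w(k)=k^{o(1)}$ such that the following hold for all $k\ge1$.
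\begin{enumerate}
\item With probability at least $1-k^{-4}$, the set $S_k$ is \emph{regular}, meaning that for all $r\ge1$ and all cubes $Q$ of side $r$,
\[
|S_k\cap Q|\le w(k)r^\alpha\qquad\text{and}\qquad \cov_r(S_k)\le w(k)(1+kr^{-\alpha}).
\]
\item For all $y\in\Z^d$,
\[
\E|S_k\cap(S_k+y)|\le w(k)\,k\,(1+|y|)^{\alpha-d}.
\]
\end{enumerate}
\end{definition}

Item (1) says that the mass dimension and the box-counting dimension are both $\alpha$. Item (2) is the matching bound on the pair correlation function, and it prevents the nodes from concentrating on a few directions. Both items concern one node growing in empty space. No Markov property is required, and the node need not be a path.

We say that events indexed by $k$ and $L$ hold \emph{with high probability} if $\lim_{k\to\infty}\liminf_{L\to\infty}$ of their probabilities equals $1$.

\begin{theorem}[The exponent under \Fa]\label{thm:main}
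Consider a growth rule satisfying \Fa, and let $s\in(0,\infty]$ and $\varepsilon>0$. For both touching and hitting, with high probability,
\[
k^{-D-\varepsilon}\le \Vol_s(k)/N\le k^{-D+\varepsilon}.
\]
For touching, and for hitting with an elliptic rule, with high probability,
\[
k^{-D-\varepsilon}\le \Deg_s(k)/N\le k^{-D+\varepsilon}.
\]
\end{theorem}

\begin{remark}
Item (2) cannot be dropped. The rule $z_i=(i-1)e_1$ satisfies item (1) with $\alpha=1$. Under hitting, each line of $\Lambda$ in direction $e_1$ receives only $O(\log L)$ nodes on average, so $\Vol_\infty(1)/N\to0$.
\end{remark}

The next result supplies rules of every dimension $\alpha\in[1,d)$. Given a sequence $(X_n)_{n\ge0}$ in $\R^d$ with $X_0=0$, round the coordinates down, and join consecutive points by shortest lattice paths chosen in a fixed way. The \emph{lattice trace} of $X$ lists the sites of the resulting path in the order of their first visits.

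\begin{theorem}[Rules satisfying \Fa]\label{thm:examples}
The lattice trace of $X$ satisfies \Fa{} in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is simple random walk, $d\ge3$ and $\alpha=2$;
\item[(b)] $X_n=n\theta$ with $\theta$ uniform on the unit sphere, $d\ge2$ and $\alpha=1$;
\item[(c)] $X$ is fractional Brownian motion with Hurst index $1/\alpha$, observed at integer times, and $1<\alpha<d$.
\end{itemize}
The rule in {\rm(a)} is elliptic.
\end{theorem}

Thus random walk traces give the degree exponent $5/2$ for $d=3$ and $3$ for $d\ge4$, under either convention. Touching rays give the exponent $3$ in every dimension.

For the loop-erased model we obtain more. Let $\beta\in(1,5/3]$ be the growth exponent of three-dimensional loop-erased random walk \cite{Shi}. For $r\ge1$ put
\[
\Phi(r):=\begin{cases}
r^{8/5},&d=2,\\
r^{3/\beta},&d=3,\\
r^2(\log(1+r))^{-1/3},&d=4,\\
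r^2,&d\ge5.
\end{cases}
\]

\begin{theorem}[Sharp tails for the loop-erased model]\label{thm:lerw}
Let $d\ge2$ and $s\in(0,\infty]$. In the loop-erased model, $\Deg_s(k)/N$ converges in probability, as $L\to\infty$, to a constant $\theta_s(k)$. There are $c,C\in(0,\infty)$, depending on $d$ and $s$, such that
\[
c/\Phi(k)\le\theta_s(k)\le C/\Phi(k)\qquad\text{for all }k\ge1.
\]
\end{theorem}

The numerical value $\beta\approx1.624$ of \cite{W10} gives the exponent $1+3/\beta\approx2.85$ for $d=3$.

We also confirm the two intermediate steps of the scaling argument.

\begin{corollary}[Volume and time of birth]\label{cor:birth}
Assume \Fa, and let $v_u$ be the volume of a node started at time $u$ from a uniform site of $\Lambda$, with $v_u=0$ if that site is occupied. For every $\varepsilon>0$,
\[
\lim_{u\to0}\liminf_{L\to\infty}\Pp\big(u^{-1/D+\varepsilon}\le v_u\le u^{-1/D-\varepsilon}\big)=1.
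\]
\end{corollary}

\begin{corollary}[Degree and volume]\label{cor:degvol}
In the setting of the second part of Theorem~\ref{thm:main}, with high probability, all but a fraction $k^{-1/2}$ of the nodes $V$ with $|V|\ge k$ have degree between $|V|^{1-\varepsilon}$ and $2d|V|+1$.
\end{corollary}

The following questions are not settled here.

\begin{problem}[Dilute networks]
Our results on degrees are for fixed $s>0$, when the number of nodes is of order $N$. What happens if $s\to0$ as $L\to\infty$? For $d>2\alpha$ and slowly decreasing $s$, one expects the Barab\'asi--Albert law $4/(k(k+1)(k+2))$.
\end{problem}

\begin{problem}[A limit for general rules]
Does $\Deg_s(k)/N$ converge under \Fa? For which rules can the factors $k^{\pm\varepsilon}$ be replaced by constants?
\end{problem}

\begin{problem}[Other rules]
We exclude $\alpha=d$, and with it planar random walk traces. For hitting with a rule that is not elliptic, we determine the volumes but have no lower bound on the degrees.
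\end{problem}

\subsection{Proof ideas and technical difficulties}\label{ss:ideas}

The process is not monotone in the set of seeds: an extra node may stop a second one early, and so leave room for a third. Also, an old node may shield a region from new nodes without occupying it. We therefore have no usable description of the occupied set. Instead we follow the probability $p_k(t)$ that a node started at time $t$ would reach volume $k$.

The main work is the upper bound on the number of large nodes. It rests on two mechanisms.
\begin{enumerate}
\item The possible nodes of volume $k$ compete for the same sites, so each one that is built rules out many others. The smaller the region that contains them, the stronger this effect is.
\item A possible node of volume $k$ is soon ruled out by a node of a smaller volume $j$, unless most of its sites are shielded from such nodes. The shielded sites have expected density at most $2(1-p_j(t))$.
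\end{enumerate}
The first mechanism alone gives the tail exponent $(1+D)/2$. Any such bound limits the size of the shielded region. The second mechanism then confines the competition to that region, and an exponent $b$ improves to $(b+D)/2$. Iterating gives $D$. The upper bound in turn shows that early nodes find enough room, which yields the lower bound.

The first mechanism is in the spirit of the Kleitman--Winston method \cite{KW} for independent sets in locally dense graphs. A different model of physical networks was described in terms of greedy independent sets in \cite{Pos}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prep} contains notation and two consequences of \Fa.
\item Section~\ref{sec:main} derives Theorem~\ref{thm:main} and its corollaries from an upper bound on volumes, Theorem~\ref{thm:upper}.
\item Section~\ref{sec:examples} verifies \Fa{} for the rules of Theorem~\ref{thm:examples}.
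\item Section~\ref{sec:upper} proves the upper bound on volumes.
\item Section~\ref{sec:lerw} treats the loop-erased model and is independent of the others.
\end{itemize}

\section{Preliminaries}\label{sec:prep}

In Sections~\ref{sec:prep}, \ref{sec:main} and~\ref{sec:upper} we fix a rule satisfying \Fa. Note that $1<D\le2$. Constants $c,C$ may change from line to line. Neither they nor the factors written $k^{o(1)}$ depend on $L$, or on the auxiliary parameters $j,\ell,u,t$.

\subsection{Available placements}

A \emph{placement} is a pair $\xi=(x,z)$ of a site $x\in\Lambda$ and a growth sequence $z$. Write $S_k(\xi)=x+S_k$. Let $\mu$ be the product of counting measure on $\Lambda$ and the law of $z$, so that $\mu$ has total mass $N$. We attach a sequence to every ring of a clock, also at occupied sites. These \emph{attempts} form a Poisson process with intensity $dt\times\mu$. Let $\mathcal F_t$ be the history up to time $t$.

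Let $\A_k(t)$ be the set of placements that would produce a node of volume at least $k$ if attempted just after time $t$. Under both conventions:
\begin{itemize}
\item[(P1)] $\A_k(t)$ decreases in $t$;
\item[(P2)] if $\xi\in\A_k(t)$, then $S_k(\xi)$ is vacant, and attempting $\xi$ occupies all of it;
\item[(P3)] if all sites in or adjacent to $S_k(\xi)$ are vacant, then $\xi\in\A_k(t)$.
\end{itemize}
Put $a_k(t)=\mu(\A_k(t))$ and $p_k(t)=\E a_k(t)/N$. The counting process $t\mapsto\Vol_t(k)$ has intensity $a_k(t-)$. A site whose clock has rung is occupied. Hence
\begin{equation}\label{eq:basic}
\E\Vol_\infty(k)=N\int_0^\infty p_k(t)\,dt,\qquad p_k(t)\le e^{-kt}.
\end{equation}
We also use the weighted volume of the large nodes,
\[
M_k(t):=\sum_{V\text{ born by time }t,\ |V|\ge k}w(|V|)\,|V|,
\qquad m_k:=\limsup_{L\to\infty}\frac{\E M_k(\infty)}{N}.
\]

\subsection{Overlaps and blocking}

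The first lemma will show that many placements meet a given regular set.

\begin{lemma}[Second moment of the overlap]\label{lem:second}
There is $W(k)=k^{o(1)}$ such that, for $1\le j\le k$ and every translate $F$ of a regular value of $S_k$,
\[
\int|F\cap S_j(\xi)|^2\,d\mu(\xi)\le W(k)\,k\,j^{3-D}.
\]
\end{lemma}

\begin{proof}
Let $c_j(y)=\E|S_j\cap(S_j+y)|$. Allowing the starting site to range over $\Z^d$, we bound the integral by $\sum_{y,y'\in F}c_j(y-y')$.

A regular $S_j$ is connected and is covered by at most $2w(j)$ cubes of side $\lceil j^{1/\alpha}\rceil$. Its diameter is therefore at most $R:=2w(j)\lceil j^{1/\alpha}\rceil$. It follows that $\sum_{|y|>R}c_j(y)\le j^2\cdot j^{-4}\le1$.

Fix $y\in F$, and group the sites $y'\in F$ with $|y-y'|\le R$ by the dyadic order of $1+|y-y'|$. Item (2) of \Fa{} and the regularity of $F$ give
\[
\sum_{y'\in F}c_j(y-y')\le1+Cw(k)^2\,j\sum_{i\ge0:\,2^i\le R+1}2^{i(2\alpha-d)}.
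\]
The last sum is at most $k^{o(1)}j^{2-d/\alpha}$ if $d<2\alpha$, and at most $k^{o(1)}$ otherwise. In both cases this is $k^{o(1)}j^{2-D}$. Now sum over $y\in F$.
\end{proof}

The second lemma bounds the number of placements that the existing nodes rule out.

\begin{lemma}[Blocking]\label{lem:block}
For each $j\ge1$ there is a nonnegative process $Y_j$ with $\E Y_j(t)\le Cw(j)Nt$ such that
\begin{equation}\label{eq:block}
N-a_j(t)\le2djL^{d-1}+Cw(j)\,j^D\big(Y_j(t)+M_j(t)/j\big).
\end{equation}
Consequently, for all integers $\ell\ge j$,
\begin{equation}\label{eq:blockmean}
\limsup_{L\to\infty}\big(1-p_j(t)\big)\le Cw(\ell)^2j^{D-1}(t\ell+m_\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\lceil j^{1/\alpha}\rceil$. Item (1) of \Fa{} gives $\E\cov_r(S_j)\le3w(j)$. Let $Y_j(t)$ be the sum, over all attempts up to time $t$, of the quantity
\[
\cov_r(S_j)+\sum_{v\ge j}v\,\mathbf 1\{S_v\text{ is not regular}\},
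\]
computed from the sequence of that attempt. Then $\E Y_j(t)\le Cw(j)Nt$, and $Y_j(t)$ is at least the number of nodes.

Let $\bar S_j$ consist of $S_j$ and its neighbors. By (P3), if $(x,z)\notin\A_j(t)$, then $x+\bar S_j$ meets the wall or a node $V$. For a given $z$, it meets the wall for at most $2djL^{d-1}$ sites $x$. It meets $V$ for at most $|V-\bar S_j|$ sites $x$, where $V-\bar S_j$ is the set of differences.

If $D=2$, then \eqref{eq:block} follows from $|V-\bar S_j|\le(2d+1)j|V|$, on treating the nodes with $|V|<j$ and $|V|\ge j$ separately.

If $D<2$, then $r^d\le Cj^D$, so
\[
|V-\bar S_j|\le Cj^D\cov_r(V)\,\cov_r(S_j).
\]
A node of volume $v$ is a translate of the set $S_v$ of its own sequence. If $v<j$, its covering number is at most that of its own $S_j$. If $v\ge j$, its covering number is at most $2w(v)v/j$ when $S_v$ is regular, and at most $v$ in any case. Thus $\sum_V\cov_r(V)\le Y_j(t)+2M_j(t)/j$. Averaging over $z$ gives \eqref{eq:block}.

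Finally, the expected number of attempts by time $t$ is $Nt$, so $\E M_j(t)\le Nt\,\ell w(\ell)+\E M_\ell(\infty)$. Taking expectations in \eqref{eq:block} gives \eqref{eq:blockmean}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The exponent under \Fa}\label{sec:main}

Theorem~\ref{thm:main} follows from the two results below. The proof of the first is deferred to Section~\ref{sec:upper}.

\begin{theorem}[Upper bound on volumes]\label{thm:upper}
For all $k,L\ge1$ and $u>0$,
\begin{equation}\label{eq:crude}
p_k(2u)\le k^{-4}+\Big(\frac{8W(k)}{uk^D}\Big)^{1/2}.
\end{equation}
Moreover, $m_k\le k^{1-D+o(1)}$.
\end{theorem}

\begin{proposition}[From volumes to degrees]\label{prop:degree}
Consider touching, or hitting with an elliptic rule. Let $s\in(0,\infty]$ and $\varepsilon\in(0,1)$. There is $C$ such that, for all $L$ and $v$, the expected number of nodes at time $s$ with volume $v$ and degree less than $v^{1-\varepsilon}$ is at most $CNv^{-4}$.
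\end{proposition}

\begin{proof}
We may assume that $v$ is large. Reveal each growing node one site at a time. The hypothesis is used only through the following property, in which $\kappa=1/(2d)$ for touching:
\begin{itemize}
\item[$(*)$] whenever a growing node occupies a site adjacent to an older node $V$, possibly the wall, it stops there and links to $V$ with conditional probability at least $\kappa$.
\end{itemize}

Let $s_0=\min\{s,1\}/2$. By \eqref{eq:basic}, the expected number of nodes of volume $v$ born after $s_0$ is at most $Ne^{-vs_0}$. The expected number of attempts before $s_0$ is at most $N$. So it suffices to show that each such attempt produces a node of volume $v$ and degree less than $v^{1-\varepsilon}$ with probability $O(v^{-4})$.

The set $S_v$ of the attempt fails to be regular with probability at most $v^{-4}$. By $(*)$, the probability that more than $\sqrt v$ sites of the new node are adjacent to older nodes is at most $(1-\kappa)^{\sqrt v-1}$. Suppose that neither happens and that the new node $V$ has volume $v$.

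Tile $\Z^d$ by cubes of side $r=\lceil(2w(v))^{1/(d-\alpha)}\rceil=v^{o(1)}$. By regularity, $V$ fills at most half of any tile. Hence every tile that meets $V$ contains a site outside $V$ and adjacent to it. At least $v/r^d$ tiles meet $V$, and at most $2d\sqrt v$ neighbors of $V$ belong to older nodes. Thus, at its birth, $V$ has $n\ge v^{1-\varepsilon/2}$ vacant neighbors.

Put $q=1-e^{-s_0}$. Except with conditional probability $e^{-cn}$, the clocks of at least $qn/2$ of these neighbors ring during the next $s_0$ units of time. So at least $qn/2$ of them become occupied, in one way or another, by time $s$. By $(*)$, each successive occupation of a neighbor creates a new link to $V$ with conditional probability at least $\kappa$. Comparison with a binomial variable shows that $V$ receives at least $\kappa qn/5$ links by time $s$, except with probability $Ce^{-cn}$. This number exceeds $v^{1-\varepsilon}$ for large $v$.
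\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to consider $\varepsilon<1/4$, and to prove the bounds with a fixed multiple of $\varepsilon$ in place of $\varepsilon$.

\smallskip
\noindent\emph{Upper bounds.} We have $\Vol_s(k)\le M_k(\infty)/k$, so the upper bound for volumes follows from Theorem~\ref{thm:upper} and Markov's inequality. Every younger node linked to $V$ contains a site adjacent to $V$, and nodes are disjoint. Hence $V$ has degree at most $2d|V|+1$, which gives the upper bound for degrees.

\smallskip
\noindent\emph{Lower bound for volumes.} Let $u=k^{-D-\varepsilon}$ and $K=\lceil k^{1+\varepsilon}\rceil$, with $k$ so large that $u\le s$. By Lemma~\ref{lem:block}, Theorem~\ref{thm:upper} and Markov's inequality, with high probability
\begin{equation}\label{eq:good}
Y_k(u)\le Nk^{-D-\varepsilon/2}\qquad\text{and}\qquad M_K(\infty)\le Nk^{1-D-\varepsilon(D-1)/2}.
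\end{equation}
Suppose that \eqref{eq:good} holds and that $\Vol_u(k)\le Nk^{-D-2\varepsilon}$. Then
\[
M_k(u)\le M_K(\infty)+Kw(K)\Vol_u(k)\le Nk^{1-D-\varepsilon(D-1)/2+o(1)}.
\]
By \eqref{eq:block},
\[
N-a_k(u)\le2dkL^{d-1}+Nk^{-\varepsilon(D-1)/2+o(1)},
\]
which is at most $N/2$ if $k$ is large and $L$ is large given $k$. By (P1), the intensity of $t\mapsto\Vol_t(k)$ is then at least $N/2$ on all of $[0,u]$.

A counting process with an intensity is a time change of a unit rate Poisson process by its integrated intensity. So the event just considered has probability at most
\[
\Pp\big(\mathrm{Poisson}(Nu/2)\le Nuk^{-\varepsilon}\big),
\]
which tends to $0$ as $L\to\infty$ once $k^\varepsilon>2$. Therefore $\Vol_s(k)\ge\Vol_u(k)\ge Nk^{-D-2\varepsilon}$ with high probability.

\smallskip
\noindent\emph{Lower bound for degrees.} Let $B(k)$ count the nodes at time $s$ with $|V|\ge k$ and degree less than $|V|^{1-\varepsilon}$. Proposition~\ref{prop:degree} gives $\E B(k)\le CNk^{-3}$, so $B(k)\le Nk^{-11/4}$ with high probability. Since $D\le2$, the bound for volumes gives $\Vol_s(k)\ge Nk^{-9/4}$ with high probability. Thus, with high probability,
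\begin{equation}\label{eq:fewbad}
B(k)\le k^{-1/2}\,\Vol_s(k).
\end{equation}
With $k'=\lceil k^{1/(1-\varepsilon)}\rceil$ we get $\Deg_s(k)\ge\Vol_s(k')-B(k')\ge\Vol_s(k')/2$ with high probability, and the bound for volumes completes the proof.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:birth} and \ref{cor:degvol}}

\begin{proof}[Proof of Corollary \ref{cor:birth}]
We have $\Pp(v_u\ge k)=p_k(u)$, and we may take $\varepsilon<1/D$. For $k=\lceil u^{-1/D-\varepsilon}\rceil$, the bound \eqref{eq:crude} shows that $p_k(u)\to0$ as $u\to0$, uniformly in $L$. For $j=\lceil u^{-1/D+\varepsilon}\rceil$ and $\ell=\lceil u^{-1/D}\rceil$, Theorem~\ref{thm:upper} bounds the right side of \eqref{eq:blockmean} at $t=u$ by $\ell^{o(1)}(j/\ell)^{D-1}$. This also tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degvol}]
Combine \eqref{eq:fewbad} with the bound $2d|V|+1$ on the degree, which holds for every node.
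\end{proof}

\section{Proof of Theorem \ref{thm:examples}: Rules satisfying condition \Fa}\label{sec:examples}

All three cases follow from one criterion. Write $y_n$ for the rounded value of $X_n$.

\begin{lemma}[A criterion for lattice traces]\label{lem:criterion}
Let $1\le\alpha<d$, and let $X$ have stationary increments. Suppose that for all integers $p\ge1$:
\begin{itemize}
\item[(i)] $\E|X_n|^p\le C_pn^{p/\alpha}$ for all $n$;
\item[(ii)] $\sum_{n\ge0}\Pp(|X_n-y|\le1)\le C(1+|y|)^{\alpha-d}$ for all $y\in\R^d$;
\item[(iii)] $\E\big[\#\{n:y_n\in Q\}^p\big]\le C_pr^{\alpha p}$ for all cubes $Q$ of side $r$.
\end{itemize}
Then the lattice trace of $X$ satisfies \Fa.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For a ray, (i) and (iii) hold deterministically. In (ii) only boundedly many $n$ contribute. Each of them confines $\theta$ to a spherical cap of measure at most $C(1+|y|)^{1-d}$.

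For simple random walk, (i) is standard and (ii) is the usual bound on the Green function \cite{LL}. For fractional Brownian motion, $X_n$ is a centered Gaussian vector with covariance $n^{2/\alpha}$ times the identity. This gives (i). It also gives (ii), because $\alpha<d$ and
\[
\sum_{n\ge1}n^{-d/\alpha}\exp\big(-c|y|^2n^{-2/\alpha}\big)\le C(1+|y|)^{\alpha-d}.
\]
For both processes,
\[
\Pp(y_{n+h}\in Q\mid X_0,\dots,X_n)\le Cr^dh^{-d/\alpha},\qquad h\ge1.
\]
For the walk this is the on-diagonal heat kernel bound. For fractional Brownian motion it follows from the moving average representation \cite{MVN}. That representation writes $X_{n+h}$ as a function of the driving noise up to time $n$, plus an independent Gaussian vector with covariance $ch^{2/\alpha}$ times the identity. Summing over ordered $p$-tuples of times, we bound the moment in (iii) by
\[
p!\Big(1+\sum_{h\ge1}\min\{1,Cr^dh^{-d/\alpha}\}\Big)^p\le C_pr^{\alpha p}.
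\]
Finally, after its first visit to $z_i$ the walk steps to each neighbor with probability $1/(2d)$, so its trace is elliptic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
By (iii) the trace is almost surely infinite. Fix $\varepsilon\in(0,1)$, let $k$ be large, and put $T=\lceil k^{1+\varepsilon}\rceil$. Let $G$ be the event that
\begin{align}
|X_m-X_n|&\le k^\varepsilon|m-n|^{1/\alpha}&&\text{for all }m,n\le T,\label{eq:holder}\\
\#\{n\le T:y_n\in Q\}&\le k^\varepsilon r^\alpha&&\text{for all $r$ and all cubes $Q$ of side $r$.}\label{eq:occ}
\end{align}
Given \eqref{eq:holder}, only polynomially many cubes need to be checked in \eqref{eq:occ}. So (i), (iii) and a union bound give $\Pp(G^c)\le k^{-d-4}$.

On $G$, the case $r=1$ of \eqref{eq:occ} shows that $y_0,\dots,y_T$ include at least $k$ distinct sites. Hence $S_k$ lies in the union of the lattice segments from $y_n$ to $y_{n+1}$, $n<T$. The $n$-th segment has at most $Ck^\varepsilon$ sites, all within distance $Ck^\varepsilon$ of $X_n$. By \eqref{eq:occ}, a cube of side $r$ contains at most $Ck^{2\varepsilon}(r+Ck^\varepsilon)^\alpha\le k^{C\varepsilon}r^\alpha$ sites of $S_k$.

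Next split the segments into at most $1+Tr^{-\alpha}$ groups of at most $\lceil r^\alpha\rceil$ consecutive ones. By \eqref{eq:holder}, each group lies in a cube of side $Ck^\varepsilon r$. Hence $\cov_r(S_k)\le k^{C\varepsilon}(1+kr^{-\alpha})$ on $G$.

For item (2) of \Fa{} we may assume $|y|\le k$, since the intersection is empty otherwise. On $G$,
\[
|S_k\cap(S_k+y)|\le Ck^\varepsilon\,\#\{(m,n):m,n\le T,\ |X_m-X_n-y|\le Ck^\varepsilon\}.
\]
By (ii) and the stationarity of the increments, the right side has mean at most $k^{1+C\varepsilon}(1+|y|)^{\alpha-d}$. The event $G^c$ contributes at most $k\cdot k^{-d-4}$, which is smaller.

We have shown that $k^{C\varepsilon}$ can serve as $w(k)$ for all large $k$, with $C$ independent of $\varepsilon$. For each $k$ some finite value serves. The running maximum of the least values $\ge1$ that serve is therefore a function $w$ as in Definition~\ref{def:F}.
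\end{proof}

\section{Proof of Theorem \ref{thm:upper}: Upper bound on volumes}\label{sec:upper}

This section uses only Section~\ref{sec:prep}. We first derive Theorem~\ref{thm:upper} from two statements, which are proved in Subsections~\ref{ss:boot} and~\ref{ss:two}.

\begin{lemma}[Improving the exponent]\label{lem:boot}
Let $1<b<D$. If $m_1<\infty$ and $m_k\le k^{1-b+o(1)}$, then
\[
\limsup_{L\to\infty}\int_0^\infty p_k(t)\,dt\le k^{-(b+D)/2+o(1)}.
\]
\end{lemma}

\begin{proposition}[Comparing two volumes]\label{prop:two}
The bound \eqref{eq:crude} holds. In addition, for $1\le j\le k$ and $u>0$,
\begin{equation}\label{eq:two}
p_k(2u)\le k^{-4}+\exp\Big(-\frac{ukj^{D-1}}{16W(k)}\Big)+2\big(1-p_j(u)\big)\Big(\frac{8W(k)}{uk^D}\Big)^{1/2}.
\end{equation}
\end{proposition}

Integrating \eqref{eq:crude} gives, for all $T>0$,
\begin{equation}\label{eq:early}
\int_0^Tp_k(t)\,dt\le Tk^{-4}+k^{-D/2+o(1)}\sqrt T.
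\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use \eqref{eq:early} with $T=3(\log k)/k$, and $p_k(t)\le e^{-kt}$ for $t>T$. This gives the a priori bound
\begin{equation}\label{eq:apriori}
\int_0^\infty p_k(t)\,dt\le k^{-(1+D)/2+o(1)},\qquad\text{uniformly in }L.
\end{equation}
Grouping the nodes by the dyadic order of their volume and using \eqref{eq:basic}, we get
\[
\frac{\E M_k(\infty)}N\le\sum_{i\ge0}2^{i+1}k\,w(2^{i+1}k)\int_0^\infty p_{2^ik}(t)\,dt.
\]
Since $(1+D)/2>1$, the bound \eqref{eq:apriori} dominates this series by a convergent one that does not depend on $L$. So $m_1<\infty$, and we may take $\limsup_L$ term by term. Thus, for any $b>1$,
\[
\limsup_{L\to\infty}\int_0^\infty p_k(t)\,dt\le k^{-b+o(1)}\quad\text{implies}\quad m_k\le k^{1-b+o(1)}.
\]
Put $b_1=(1+D)/2$ and $b_{n+1}=(b_n+D)/2$. By \eqref{eq:apriori}, Lemma~\ref{lem:boot} and induction, $m_k\le k^{1-b_n+o(1)}$ for every $n$. As $b_n\to D$, the theorem follows.
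\end{proof}

\subsection{Proof of Lemma \ref{lem:boot}}\label{ss:boot}

We apply \eqref{eq:two} with $j$ just large enough to make the exponential term negligible.

\begin{proof}[Proof of Lemma \ref{lem:boot}]
Fix $0<\varepsilon<D-b$ and let $k$ be large. For
\begin{equation}\label{eq:range}
k^{-b}\le u\le3(\log k)/k,
\end{equation}
set
\[
\ell=\lceil u^{-1/b}\rceil,\qquad j=\big\lceil(k^{\varepsilon-1}/u)^{1/(D-1)}\big\rceil.
\]
Then $\ell\le k$. As $\varepsilon<1$, we have $k^{\varepsilon-1}/u\le\ell^{\varepsilon-1+b}\le\ell^{D-1}$, so $j\le\ell$. Also $k^{\varepsilon-1}/u\ge1$, so
\begin{equation}\label{eq:choice}
k^\varepsilon\le ukj^{D-1}\le2k^\varepsilon.
\end{equation}
By hypothesis, $m_\ell\le k^{o(1)}\ell^{1-b}\le k^{o(1)}u\ell$. Hence \eqref{eq:blockmean} and \eqref{eq:choice} give
\[
\limsup_{L\to\infty}\big(1-p_j(u)\big)\le k^{o(1)}j^{D-1}u\ell\le k^{\varepsilon-1+o(1)}u^{-1/b}.
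\]
By \eqref{eq:choice}, the exponential term in \eqref{eq:two} is at most $k^{-4}$. Since $p_k$ is nonincreasing,
\[
\limsup_{L\to\infty}\int_{2u}^{4u}p_k(t)\,dt\le4k^{-4}+k^{\varepsilon-1-D/2+o(1)}\,u^{1/2-1/b}.
\]
The power of $u$ is negative, because $b<2$. So the right side is largest at $u=k^{-b}$, where it equals $k^{\varepsilon-(b+D)/2+o(1)}$.

Sum this over the $O(\log k)$ values $u=2^ik^{-b}$ in the range \eqref{eq:range}. The remaining times satisfy $t\le2k^{-b}$ or $t\ge6(\log k)/k$. The former contribute at most $k^{-(b+D)/2+o(1)}$ by \eqref{eq:early}, and the latter at most $k^{-6}$ by \eqref{eq:basic}. Since $\varepsilon$ can be arbitrarily small, the lemma follows.
\end{proof}

\subsection{Competition and shielding: Proof of Proposition \ref{prop:two}}\label{ss:two}

Fix $k$, write $W=W(k)$, and call a placement regular if its set $S_k$ is regular. The other placements have $\mu$-measure at most $Nk^{-4}$. The next two lemmas make precise the two mechanisms of Subsection~\ref{ss:ideas}. Both use the Cauchy--Schwarz inequality in the form $\nu(f>0)\ge(\int f\,d\nu)^2/\int f^2\,d\nu$ for $f\ge0$.

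\begin{lemma}[Competition inside a region]\label{lem:compete}
Let $Z\subset\Lambda$ be $\mathcal F_u$-measurable. For $t\ge u$, let $\B(t)$ be the set of regular $\xi\in\A_k(t)$ with $|S_k(\xi)\cap Z|\ge k/2$. Then
\[
\E\big[\mu(\B(2u))\mid\mathcal F_u\big]\le|Z|\Big(\frac{8W}{uk^D}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is nonempty. Fix $t\ge u$, and write $\B=\B(t)$, $h=\mu(\B)$ and $I(\xi,\xi')=|S_k(\xi)\cap S_k(\xi')|$. Put $g(y)=\mu\{\xi\in\B:y\in S_k(\xi)\}$. Then $\sum_{y\in Z}g(y)\ge kh/2$, so
\[
\iint_{\B\times\B}I\,d\mu\,d\mu=\sum_yg(y)^2\ge\frac{k^2h^2}{4|Z|}.
\]
Lemma~\ref{lem:second} with $j=k$ gives $\iint_{\B\times\B}I^2\,d\mu\,d\mu\le hWk^{4-D}$. Therefore
\begin{equation}\label{eq:pairs}
(\mu\times\mu)\{(\xi,\xi')\in\B\times\B:I>0\}\ge\lambda h^3,\qquad\lambda:=\frac{k^D}{16W|Z|^2}.
\end{equation}

By (P2), an attempt of $\xi\in\B$ removes from $\B$ every $\xi'$ with $I(\xi,\xi')>0$. By (P1), nothing is ever added to $\B$. So the left side of \eqref{eq:pairs} is a lower bound for the mean rate at which $\mu(\B(t))$ decreases. The function $f(t)=\E[\mu(\B(t))\mid\mathcal F_u]$ is Lipschitz, since attempts occur at the finite rate $N$. By Jensen's inequality, $f'\le-\lambda f^3$ almost everywhere. Thus $(f^{-2})'\ge2\lambda$ as long as $f>0$, and $f(2u)\le(2\lambda u)^{-1/2}$.
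\end{proof}

\begin{definition}[Shielded sites]
For $y\in\Lambda$ let $g_{j,t}(y)=\mu\{\xi\in\A_j(t):y\in S_j(\xi)\}$. The set of \emph{shielded} sites is
\[
H_j(t):=\{y\in\Lambda:g_{j,t}(y)<j/2\}.
\]
\end{definition}

By (P1), $H_j(t)$ increases in $t$. We have $g_{j,t}\le j$ everywhere, and $\sum_{y\in\Lambda}g_{j,t}(y)=ja_j(t)$. Hence
\begin{equation}\label{eq:shield}
|H_j(t)|\le2\big(N-a_j(t)\big).
\end{equation}

\begin{lemma}[Unshielded placements do not last]\label{lem:exposed}
Let $1\le j\le k$. For every fixed regular placement $\xi$,
\[
\Pp\big(\xi\in\A_k(u),\ |S_k(\xi)\cap H_j(u)|\le k/2\big)\le\exp\Big(-\frac{ukj^{D-1}}{16W}\Big).
\]
\end{lemma}

\begin{proof}
Write $F=S_k(\xi)$, and let $E_t$ be the event in the statement with $t$ in place of $u$. These events decrease in $t$. On $E_t$, at least $k/2$ sites of $F$ lie in $\Lambda\setminus H_j(t)$, so
\[
\int_{\A_j(t)}|F\cap S_j(\xi')|\,d\mu(\xi')=\sum_{y\in F}g_{j,t}(y)\ge\frac{kj}4.
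\]
Together with Lemma~\ref{lem:second}, this gives
\[
\mu\{\xi'\in\A_j(t):S_j(\xi')\cap F\ne\emptyset\}\ge\frac{(kj/4)^2}{Wkj^{3-D}}=\frac{kj^{D-1}}{16W}.
\]
An attempt of any such $\xi'$ occupies a site of $F$, and so removes $\xi$ from $\A_k$. Hence $\frac{d}{dt}\Pp(E_t)\le-\frac{kj^{D-1}}{16W}\Pp(E_t)$ almost everywhere, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Lemma~\ref{lem:compete} with $Z=\Lambda$ gives \eqref{eq:crude}. For \eqref{eq:two}, split $\A_k(2u)\subset\A_k(u)$ into three parts. The placements that are not regular give the first term. The regular ones with at most $k/2$ sites in $H_j(u)$ give the second, by Lemma~\ref{lem:exposed} and Fubini's theorem. The rest lie in the set $\B(2u)$ of Lemma~\ref{lem:compete} with $Z=H_j(u)$. They give the third term, because $\E|H_j(u)|\le2N(1-p_j(u))$ by \eqref{eq:shield}.
\end{proof}

\section{Proof of Theorem \ref{thm:lerw}: The loop-erased model}\label{sec:lerw}

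\subsection{The uniform spanning forest}

We recall what we need about the wired uniform spanning forest of $\Z^d$; see \cite{Pem,BLPS,LP}. It is the weak limit of the wired uniform spanning trees along any exhaustion. It is translation invariant and mixing, and almost surely each of its trees has one end. Orient the edges towards infinity, or towards the wall in the case of $\Lambda$. Each site $x$ then has a parent, and the set $\past(x)$ formed by $x$ and its descendants is finite.

We use the mass transport principle \cite[Chapter 8]{LP}: under a translation invariant rule for sending mass between sites, the origin sends and receives the same expected mass.

Let $B(x,r)$ be the ball in the graph metric of the forest, and let $\pi(t)=\Pp(|\past(0)|\ge t)$. We rely on two known estimates.
\begin{itemize}
\item[(E1)] For $d\in\{2,3\}$ there are $a,c,C>0$ such that, for $r,\lambda\ge1$,
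\[
\Pp\big(\lambda^{-1}\Phi(r)\le|B(0,r)|\le\lambda\Phi(r)\big)\ge1-Ce^{-c\lambda^a}.
\]
See \cite[Theorem 1.2]{BM} together with \cite{Law} for $d=2$, and \cite[Sections 5 and 6]{ACHS} for $d=3$.
\item[(E2)] For $d\ge4$, the probability that $0$ has a descendant at distance $r$ is at most $Cr/\Phi(r)$. For $t\ge2$ we have $\pi(t)\ge ct^{-1/2}(\log t)^{1/6}$ if $d=4$, and $\pi(t)\ge ct^{-1/2}$ if $d\ge5$. See \cite{HS} for $d=4$ and \cite{Hut} for $d\ge5$.
\end{itemize}
In every dimension,
\begin{equation}\label{eq:Phi}
cK^{3/2}\le\Phi(Kr)/\Phi(r)\le K^3\qquad\text{for }r,K\ge1.
\end{equation}

\subsection{The limiting degree distribution}

Let $U_x$ be the first ring of the clock at $x$, which we call the label of $x$. Whatever the labels are, Wilson's algorithm produces a wired uniform spanning tree of $\Lambda$. So the tree is independent of the labels, and the two together determine the network. Indeed, a site $v$ becomes occupied at time $\min\{U_x:x\in\past(v)\}$, and it belongs to the node started from the minimizing site. The links are the tree edges between different nodes.

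Use the same description on $\Z^d$, with the forest and independent exponential labels. Let $\Delta(x)$ be the degree at time $s$ of the node started from $x$, and let $\Delta(x)=0$ if no node has been started from $x$ by time $s$. Put
\[
\theta_s(k):=\Pp(\Delta(0)\ge k).
\]

Call $x$ \emph{$R$-determined} if deleting one edge cuts off a finite subtree that contains $x$, contains a label smaller than $U_x$, and lies within distance $R$ of $x$ in $\Z^d$. This subtree is the past of a site that does not belong to a node started from $x$. So the subtree and its labels determine $\Delta(x)$. In the forest, the probability that $0$ is $R$-determined tends to $1$ as $R\to\infty$.

The average over $\Lambda$ of a bounded local function of the labelled tree converges in probability to its mean in the labelled forest. To see this, first average over blocks of a large fixed size. In the forest, a block average is close to the mean in $L^1$, by ergodicity. By weak convergence, the same holds in $\Lambda$ for all blocks far enough from the wall. Apply this to the indicators of $\{x\text{ is $R$-determined}\}$ and $\{x\text{ is $R$-determined},\ \Delta(x)\ge k\}$, and let $R\to\infty$. We conclude that $\Deg_s(k)/N\to\theta_s(k)$ in probability.

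\subsection{The tail of the degree distribution}

We need two lemmas. Let $\gamma_j$ be the $j$-th ancestor of $\gamma_0=0$, and put $q_j=\E[1/|\past(\gamma_j)|]$.

\begin{lemma}[Sizes of pasts]\label{lem:pasts}
For $j,r\ge1$ we have $q_j\le C/\Phi(j)$ and $\pi(\Phi(r))\ge cr/\Phi(r)$.
\end{lemma}

\begin{lemma}[Branch points]\label{lem:branch}
There is $c>0$ such that, for $t\ge2$,
\[
\Pp\big(|\past(0)|\ge t,\ 0\text{ has at least two children}\big)\ge c\,\pi(t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lerw}]
It remains to estimate $\theta_s(k)$. A node of volume greater than $j$ is started from $0$, at some time, exactly when $U_0$ is the smallest label in $\past(\gamma_j)$. This has probability $q_j$. The degree of a node is at most $2d$ times its volume, so Lemma~\ref{lem:pasts} and \eqref{eq:Phi} give $\theta_s(k)\le C/\Phi(k)$. Summing over dyadic ranges and using \eqref{eq:Phi} again, we get
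\begin{equation}\label{eq:tailmean}
\E[\Delta(0);\Delta(0)\ge Kk]\le CK^{-1/2}\,k/\Phi(k),\qquad K\ge1.
\end{equation}

For the lower bound let $t\ge\max\{2,1/s\}$, and consider the event of Lemma~\ref{lem:branch}. On it, some child of $0$ has a past of size at least $(t-1)/(2d)$. Given the forest, that past contains a label at most $1/t$ with probability at least $c$. Independently, a second child has label at most $s$ with probability $1-e^{-s}$. If both occur, then $0$ lies in a node born by time $1/t$, and both children are occupied by time $s$. At most one of them lies in the same node as $0$, so a younger node has linked to that node at the site $0$.

Let each $x$ with $U_x\le1/t$ that starts a node send unit mass to every site of its node at which a younger node has linked by time $s$. Mass transport gives $\E[\Delta(0);U_0\le1/t]\ge c\pi(t)$, where $c$ now depends on $s$. Hence
\[
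\E[\Delta(0);\Delta(0)\ge k]\ge c\pi(t)-k/t.
\]
Take $t=\Phi(Ak)$. By Lemma~\ref{lem:pasts}, the right side is at least $(cA-1)k/\Phi(Ak)$. For a large constant $A$, this is at least $c'k/\Phi(k)$ with $c'>0$. Now choose $K$ so that the right side of \eqref{eq:tailmean} is at most $c'k/(2\Phi(k))$. Then
\[
Kk\,\theta_s(k)\ge\E[\Delta(0);k\le\Delta(0)<Kk]\ge\frac{c'k}{2\Phi(k)},
\]
which is the required lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pasts}]
\emph{Case $d\ge4$.} The bound on $\pi$ follows directly from (E2). Let every site send mass $1/|\past(v)|$ to each ancestor $v$ at distance at least $n$. A site receives at most $1$ in total, and it receives nothing unless it has a descendant at distance $n$. Since $q_j$ is nonincreasing, (E2) gives
\[
nq_{2n}\le\sum_{j\ge n}q_j\le Cn/\Phi(n).
\]
By \eqref{eq:Phi}, this proves the bound on $q_j$.

\emph{Case $d\in\{2,3\}$.} We have $B(0,j)\subset\past(\gamma_j)$, so (E1) gives $q_j\le C/\Phi(j)$.

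Call $x$ good if $|B(x,n)|\ge\Phi(n)/\lambda$ and $|B(x,4n)|\le\lambda\Phi(4n)$. By (E1) we can fix $\lambda$ so that this has probability at least $1/2$ for every $n$. Let each good site send unit mass to each of its ancestors at distances $n,\dots,2n-1$. A site that receives mass has a past of size at least $\Phi(n)/\lambda$. Its senders are good and lie within distance $4n$ of one another, so there are at most $\lambda\Phi(4n)$ of them. Thus
\[
n/2\le\lambda\Phi(4n)\,\pi\big(\Phi(n)/\lambda\big).
\]
Take the least $n$ with $\Phi(n)\ge\lambda\Phi(r)$. Then $r\le n\le Cr$, and the bound on $\pi$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
We work with the wired uniform spanning tree of a large box centered at $0$. Suppose that $|\past(0)|\ge t$ and that $0$ has exactly one child. As $2d\ge4$, we can pick a lattice neighbor $v$ of $0$ that is neither its child nor its parent.

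If $v$ is not an ancestor of $0$, change the parent of $v$ to $0$. No cycle is created, $0$ now has two children, and $\past(0)$ does not shrink.

If $v$ is an ancestor of $0$, change the parent of $0$ to $v$. Again no cycle is created. The set $\past(v)$ is unchanged, and $v$ has gained the child $0$ while keeping its child on the old path from $0$.

In both cases we obtain a spanning tree in which $0$ or one of its neighbors has at least two children and a past of size at least $t$. Each tree arises in this way from at most $2d(2d+1)$ others, and all spanning trees are equally likely. Adding the trees in which $0$ already had two children, we find that
\[
\Pp(|\past(0)|\ge t)\le C\sum_{v=0\text{ or }v\sim0}\Pp\big(|\past(v)|\ge t,\ v\text{ has at least two children}\big).
\]
Pasts in the forest are finite, so this inequality passes to the limit as the box grows. Translation invariance completes the proof.
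\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHS} O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, \emph{Scaling limits of the three-dimensional uniform spanning tree and associated random walk}, Ann. Probab. \textbf{49} (2021); arXiv:2003.09055.

\bibitem{BA} A.-L. Barab\'asi and R. Albert, \emph{Emergence of scaling in random networks}, Science \textbf{286} (1999).

\bibitem{BM} M. T. Barlow and R. Masson, \emph{Spectral dimension and random walks on the two dimensional uniform spanning tree}, Comm. Math. Phys. \textbf{305} (2011); arXiv:0912.4765.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Uniform spanning forests}, Ann. Probab. \textbf{29} (2001).

\bibitem{DMB} N. Dehmamy, S. Milanlouei and A.-L. Barab\'asi, \emph{A structural transition in physical networks}, Nature \textbf{563} (2018).

\bibitem{Hut} T. Hutchcroft, \emph{Universality of high-dimensional spanning forests and sandpiles}, Probab. Theory Related Fields \textbf{176} (2020); arXiv:1804.04120.

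\bibitem{HS} T. Hutchcroft and P. Sousi, \emph{Logarithmic corrections to scaling in the four-dimensional uniform spanning tree}, Comm. Math. Phys. \textbf{401} (2023); arXiv:2010.15830.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982).

\bibitem{Law} G. F. Lawler, \emph{The probability that planar loop-erased random walk uses a given edge}, Electron. Commun. Probab. \textbf{19} (2014).

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness, \emph{Fractional Brownian motions, fractional noises and applications}, SIAM Rev. \textbf{10} (1968).

\bibitem{Pem} R. Pemantle, \emph{Choosing a spanning tree for the integer lattice uniformly}, Ann. Probab. \textbf{19} (1991).

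\bibitem{Ptalk} G. Pete, \emph{Preferential attachment trees built from random walks}, talk at the Oxford Discrete Mathematics and Probability Seminar; slides at \texttt{people.maths.ox.ac.uk/scott/dmpfiles/gaborp.pdf}.

\bibitem{PTSBP} G. Pete, \'A. Tim\'ar, S. \"O. Stef\'ansson, I. Bonamassa and M. P\'osfai, \emph{Physical networks as network-of-networks}, Nat. Commun. \textbf{15} (2024).

\bibitem{Pos} M. P\'osfai, B. Szegedy, I. Ba\v{c}i\'c, L. Blagojevi\'c, M. Ab\'ert, J. Kert\'esz, L. Lov\'asz and A.-L. Barab\'asi, \emph{Impact of physicality on network structure}, Nat. Phys. \textbf{20} (2024); arXiv:2211.13265.

\bibitem{Shi} D. Shiraishi, \emph{Growth exponent for loop-erased random walk in three dimensions}, Ann. Probab. \textbf{46} (2018).

\bibitem{W96} D. B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of Computing, 1996.

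\bibitem{W10} D. B. Wilson, \emph{Dimension of the loop-erased random walk in three dimensions}, Phys. Rev. E \textbf{82} (2010).

\end{thebibliography}

\end{document}
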